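\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.2in]{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{define}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\bF}{\mathbb{F}}
\newcommand{\bX}{\mathbb{X}}
\newcommand{\veps}{\varepsilon}
\renewcommand{\d}{\partial}
\newcommand{\grw}{\operatorname{gr}_{\mathbf w}}
\newcommand{\grz}{\operatorname{gr}_{\mathbf z}}
\newcommand{\cCFK}{\mathcal{CFK}}
\newcommand{\cHFK}{\mathcal{HFK}}
\newcommand{\cCFL}{\mathcal{CFL}}
\newcommand{\cHFL}{\mathcal{HFL}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\hv}{\hat v}
\newcommand{\hh}{\hat h}
\newcommand{\hC}{\widehat C}
\newcommand{\br}[1]{\langle #1\rangle}
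\newcommand{\bs}{\mathbf b}
\newcommand{\es}{\mathbf e}
\newcommand{\xs}{\mathbf x}
\newcommand{\ys}{\mathbf y}
\newcommand{\zs}{\mathbf z}

\title{A short proof of the $\tau$ formula for L-space satellites}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the formula of Chen, Zemke and Zhou for the
$\tau$-invariant of a satellite $P(K,n)$ by an L-space satellite operator, in all
of its cases. We work directly in the link surgery complex, where explicit cycles
bound $\tau$ from above and explicit cocycles bound it from below. The argument
does not use the formality of L-space links, staircase bimodules, homological
perturbation, or the classification of knot Floer complexes by standard
complexes. The lower bounds hold without the extra hypothesis which the formula
imposes when $\veps(K)\neq 1$.
\end{abstract}

\maketitle
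\tableofcontents

\section{Introduction}

Tying a solid torus into a knot $K\subset S^3$ with framing $n$ turns a knot
$P\subset S^1\times D^2$ into the satellite knot $P(K,n)$. A much studied problem
is to express the Ozsv\'ath--Szab\'o invariant $\tau$ \cite{OS03} of $P(K,n)$ in
terms of $P$ and $K$. Hedden \cite{Hed07} solved it for Whitehead doubles. Hom
\cite{Hom14} solved it for cables, and introduced the invariant
$\veps(K)\in\{-1,0,1\}$ for this purpose. Levine \cite{Lev16} solved it for the
Mazur pattern. Chen, Zemke and Zhou \cite{CZZ25} then found a single theorem from
which these formulas can be recovered. In this paper we give a shorter proof of
their theorem.

\subsection{L-space satellite operators}

Embed $S^1\times D^2$ in $S^3$ in the standard way and let $\mu$ be its meridian.
Put $L_P=\mu\cup P$, and orient $P$ so that $\ell=\mathrm{lk}(\mu,P)\ge 0$. Let
$g=g_3(P)$ be the Seifert genus of $P\subset S^3$.

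\begin{define}[\cite{CZZ24}]
The pattern $P$ is an \emph{L-space satellite operator} if all sufficiently large
integral surgeries on $L_P$ are L-spaces.
\end{define}

Let $H(t,r)$, for $t,r\in\Z+\ell/2$, be the $H$-function of $L_P$ (see
Section~\ref{sec:H}). Following \cite{CZZ25}, let $R_t$ be the largest $r$ with
$H(t,r+1)=H(t,r)=H(t,r-1)-1$. It is convenient to work with the integers
\[
r_j:=R_{\ell/2+j}+\ell/2,\qquad j\in \Z.
\]

\subsection{The formula for $\tau(P(K,n))$}

The following is \cite[Theorem~1.1]{CZZ25}, written in terms of the $r_j$.

\begin{thm}[Chen--Zemke--Zhou]\label{thm:main}
Let $P$ be an L-space satellite operator, $K\subset S^3$ a knot, and $n\in\Z$. Set
\[
k=n-2\tau(K),\qquad f=\tau(P(K,n))-\frac{\ell(\ell-1)}{2}\,n-\ell\,\tau(K),
\]
and consider the condition
\begin{equation}\label{eq:extra}
r_{-1}\ge g+\ell-1,\qquad\text{that is,}\qquad R_{\ell/2-1}\ge g+\ell/2-1.
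\end{equation}
\begin{enumerate}
\item If $\veps(K)=1$, then $f=r_0-\ell$ for $k<0$, and $f=g$ for $k\ge0$.
\item If $\veps(K)=0$, so that $\tau(K)=0$, then $f=g$ for $n\ge 0$. If $n<0$ and
\eqref{eq:extra} holds, then $f=\max\{r_{-1},r_0-\ell\}$.
\item If $\veps(K)=-1$ and \eqref{eq:extra} holds, then
\[
f=\begin{cases}
\max\{r_{-1},\,r_0-\ell\}&\text{if }k<0,\\
\max\{r_{-1},\,r_1-\ell\}&\text{if }k=0,\\
\min\{r_{-1},\,r_1\}&\text{if }k=1,\\
\min\{r_{-1},\,g+\ell\}&\text{if }k\ge2.
\end{cases}
\]
\end{enumerate}
\end{thm}

\subsection{Comparison with earlier work}

Our proof has the same starting point as the one in \cite{CZZ25}, namely the link
surgery formula of Manolescu and Ozsv\'ath \cite{MO} together with Zemke's
connected sum formula \cite{Zem21}. These give a complex which computes the knot
Floer homology of any satellite. We quote this general result as
Theorem~\ref{thm:surgery}, and we use no result of \cite{CZZ25}. From there on,
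each of the three main steps of the original proof is replaced by an elementary
one.

\begin{enumerate}
\item \emph{The pattern.} The original proof uses the formality theorem and the
staircase bimodule of \cite{CZZ24}, and simplifies that bimodule by homological
perturbation. We only discard the part of the link Floer complex lying above the
top Maslov grading of its homology.
\item \emph{The companion.} The original proof uses the standard complexes of Dai,
Hom, Stoffregen and Truong \cite{DHST}, the fact that some of them are not
realized by knots, and a separate model when $\veps(K)=0$. We use two elements and
two linear functionals, which come directly from the definitions of $\tau$ and
$\veps$.
\item \emph{The computation.} The original proof defines four complexes, shows that
they are direct summands, and computes their towers. We write down a few cycles
and six cocycles, and no homology is computed.
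\end{enumerate}

Several ideas are taken from earlier work. That the classes of top Maslov grading
govern $\tau$ is the idea behind the free quotient bimodule of \cite{CZZ25}, and
our cycles are close relatives of the tower generators found there.
Lemma~\ref{lem:companion} is a basis-free form of Hom's description of $\veps$ in
\cite[Section~3]{Hom14}. Its first part uses $\d^2=0$ in the same way as the
non-realizability statements in \cite[Section~11]{DHST} and
\cite[Proposition~2.8]{HLP}.

For braided patterns, Eldridge \cite{Eld26} recently deduced a formula for $\tau$
from Hom's cabling formula by a cobordism argument. As explained there, that method
does not apply to a family of generalized Mazur patterns, so it does not yield
Theorem~\ref{thm:main}.

\subsection{Organization}

Section~\ref{sec:background} fixes conventions and proves what we need about the
companion. Section~\ref{sec:surgery} states the surgery formula.
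Section~\ref{sec:pattern} proves what we need about the pattern.
Theorem~\ref{thm:main} is proved in Section~\ref{sec:tau}.

\section{Background on Floer complexes of knots and links}\label{sec:background}

\subsection{The knot Floer complex}

Let $\bF=\Z/2$, $R=\bF[W,Z]$ and $U=WZ$. Let $C=\cCFK(K)$, a finitely generated free
complex over $R$ with gradings $\grw$, $\grz$ and $A=(\grw-\grz)/2$. The variables
$W$ and $Z$ have $(\grw,\grz)$-gradings $(-2,0)$ and $(0,-2)$. We take $C$ to be
reduced, so that $\d$ has no constant terms. Write $C_s$ for the part in Alexander
grading $s$, and $\hC_s=C_s/UC_s$. Exchanging $W$ with $Z$ and $\grw$ with $\grz$
preserves the homotopy type of $C$. We refer to this as \emph{symmetry}.

Both $C/(Z-1)$ and $C/(W-1)$ are graded homotopy equivalent to $\bF[U]$. This gives
$\bF[U]$-linear chain maps $v,h\colon C\to \bF[U]$, unique up to homotopy, with
\begin{equation}\label{eq:vh}
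v(Zx)=v(x),\qquad v(Wx)=Uv(x),\qquad h(Wx)=h(x),\qquad h(Zx)=Uh(x).
\end{equation}
Let $\hv,\hh\colon C\to\bF$ be their reductions modulo $U$.

\subsection{The invariants $\tau$ and $\veps$}

The complex $C/W$ over $\bF[Z]$ is the direct sum of a copy of $\bF[Z]$ and a
complex with torsion homology. By definition, $\tau=\tau(K)$ is the Alexander
grading of the generator of $\bF[Z]$. Since $C$ is free, we may change $v$ by a
homotopy so that $\hv$ is the projection onto this summand, followed by setting
$Z=1$. We choose $h$ symmetrically. Then
\begin{equation}\label{eq:vanish}
\hv|_{C_s}=0\ \text{ for } s<\tau,\qquad\quad \hh|_{C_s}=0\ \text{ for } s>-\tau.
\end{equation}

Hom's invariant $\veps=\veps(K)$ is determined by the following two conditions
\cite[Section~3]{Hom14}.
\begin{itemize}
\item $\veps\ne-1$ if and only if $\hv$ is non-zero on $H_*(\hC_\tau)$.
\item $\veps\neq 1$ if and only if the same holds for the mirror of $K$. The mirror
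has complex $\operatorname{Hom}_R(C,R)$, so this says that some $R$-linear chain map
$\phi\colon C\to R/U$ lowers $A$ by $\tau$ and becomes a quasi-isomorphism at
$(W,Z)=(0,1)$.
\end{itemize}
If $\veps=0$ then $\tau=0$ \cite[Proposition~3.6]{Hom14}. Define $c\in\bF$ to be $1$
if $\veps=0$, and $0$ otherwise.

\begin{lem}\label{lem:companion}\leavevmode
\begin{enumerate}
\item There are $\xi\in C_\tau$ and $\xi'\in C_{\tau+1}$ with
\[
\hv(\xi)=1,\qquad \d\xi=W\xi',\qquad \d\xi'=0,\qquad v(\xi')=h(\xi')=0.
\]
\item If $\veps\ne-1$, we may also arrange that $\d\xi\in UC$ and $\hh(\xi)=c$.
\item If $\veps\ne1$, there is a linear map $\psi\colon\hC_\tau\to\bF$ with
$\psi\d=\hv+c\hh$ on $\hC_\tau$.
\end{enumerate}
By symmetry there are $\eta\in C_{-\tau}$, $\eta'\in C_{-\tau-1}$ and
$\psi'\colon \hC_{-\tau}\to\bF$ with the same properties, after exchanging $W$ with
$Z$ and $v$ with $h$.
\end{lem}

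\begin{proof}
Let $\xi\in C_\tau$ be any element with $\hv(\xi)=1$ which is a cycle modulo $W$,
and write $\d\xi=W\xi'$. Applying $\d$, $v$ and $h$ gives $W\d\xi'=0$, $Uv(\xi')=0$
and $h(\xi')=0$. This proves (1).

We claim that $\veps\neq1$ if and only if $\hv$ is a scalar multiple of $\hh$ on
$H_*(\hC_\tau)$. Granting this, on $H_*(\hC_\tau)$ we have $\hv=0$ if $\veps=-1$, we
have $\hv=\hh\neq0$ if $\veps=0$, and $\hv$ is non-zero on $\ker\hh$ if $\veps=1$.
Parts (2) and (3) follow.

Suppose that $\phi$ exists. On homology, its specializations at $(W,Z)=(0,1)$ and
$(1,0)$ induce $\hv$ and a multiple of $\hh$. They agree on $\hC_\tau$, which proves
one direction.

Conversely, suppose that $\hv+\lambda\hh=\chi\d$ on $\hC_\tau$, for a scalar
$\lambda$ and a functional $\chi$. The space $\hC_\tau$ injects into
$C/(W,Z-1)\oplus C/(Z,W-1)$, so $\chi=\chi_1+\chi_2$ for functionals $\chi_1,\chi_2$
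on these two quotients. The maps $v'=\hv+\chi_1\d$ and $h'=\lambda\hh+\chi_2\d$ are
defined on all of $C$ and agree on $C_\tau$. If $x\in C_s$ and $s<\tau$, then
$v'(x)=v'(Z^{\tau-s}x)=h'(Z^{\tau-s}x)=0$. Likewise $h'(x)=0$ if $s>\tau$. Hence
\[
\phi(x)=\big(v'(x)Z^{s-\tau},\ h'(x)W^{\tau-s}\big)\in \bF[Z]\times_{\bF}\bF[W]=R/U,
\qquad x\in C_s,
\]
defines the required map.
\end{proof}

\subsection{L-space links and the $H$-function}\label{sec:H}

The link Floer complex $\cCFL(L_P)$ \cite{OS08} is free over
$\bF[W_1,Z_1,W_2,Z_2]$, where the index $1$ refers to $\mu$ and the index $2$ to
$P$. It has Alexander gradings $A_1,A_2\in\Z+\ell/2$. The variable $W_i$ lowers
$A_i$ by $1$ and $\grw$ by $2$, and $Z_i$ raises $A_i$ by $1$ and preserves $\grw$.
For an L-space satellite operator we use the following standard facts; see
\cite{Liu17,BG18,OS05}.
\begin{enumerate}
\item[(H1)] In Alexander grading $(t,r)$, the homology $\cHFL(L_P)$ is a copy of
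$\bF[U]$ whose generator has $\grw=-2H(t,r)$. Here $U$ acts by either of $W_1Z_1$
and $W_2Z_2$. In particular, all four variables act injectively.
\item[(H2)] We have $H(t,r-1)-H(t,r)\in\{0,1\}$. Since $\mu$ is unknotted,
$H(t,r)=\max\{0,\ell/2-t\}$ for $r\gg0$. Thus $R_t$ is the least $r$ at which
$H(t,r)$ attains this minimum.
\item[(H3)] The knot $P\subset S^3$ is an L-space knot. In Alexander grading $r$, the
homology $\cHFK(P)$ of $\cCFK(P)$ is a copy of $\bF[U]$. Its generator has $\grw=0$
if $r\ge g$, has $\grw=-2$ if $r=g-1$, and has $\grw<0$ for all $r<g$.
\end{enumerate}

\section{Background on the link surgery complex}\label{sec:surgery}

In this section $P$ is an arbitrary pattern.

\subsection{The data of a pattern}

Let $M=\cCFL(L_P)/W_2$. We regard it as a complex over $R[V]$, where $W=W_1$, $Z=Z_1$
and $V=Z_2$. Let $M_j$ be the part with $A_1=\ell/2+j$, and put $A=A_2+\ell/2$ on
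$M$. Let $N=M/(Z-1)$. This is the complex $\cCFK(P)/W_2$, computed with one
additional free basepoint whose variable is $U$. We give it the usual gradings
$\grw$ and $A$ of the knot $P$.

Let $v\colon M\to N$ be the quotient map. Let $h\colon M\to N$ be the quotient map to
$M/(W-1)$, followed by the homotopy equivalence $M/(W-1)\simeq N$ which moves the
free basepoint. These are $\bF[U,V]$-linear chain maps satisfying \eqref{eq:vh}. On
$M_j$ they shift gradings by
\begin{equation}\label{eq:shifts}
(\grw,A)(v)=(0,-\ell),\qquad (\grw,A)(h)=(-2j,0).
\end{equation}

\subsection{The complex of a satellite}

All tensor products below are over $\bF[U]$. For $s,j\in\Z$, set
\begin{gather*}
E_{s,j}=\big((C_s\otimes M_j)\oplus(C_{s+1}\otimes M_{j-1})\big)/\!\sim,\\
F_{s,j}=C_s\otimes N,\qquad J_{s,j}=M_j,\qquad B_{s,j}=N.
\end{gather*}
We write $\br{x,m}^+$ and $\br{x,m}^-$ for $x\otimes m$ in the first and second
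summands of $E_{s,j}$. The relations $\sim$ are
\[
\br{Wx,m}^+=\br{x,Wm}^-,\qquad \br{Zx,m}^-=\br{x,Zm}^+.
\]
A subscript $(s,j)$ records the position of an element. For $x\in C$, $m\in M$ and
$q\in N$, define
\begin{equation}\label{eq:D}
\begin{aligned}
D\br{x,m}^+_{s,j}&=(x\otimes h(m))_{s,j}+(Zx\otimes v(m))_{s+1,j}\\
&\qquad+(v(x)m)_{s,j}+(h(x)Wm)_{s+n,j-1},\\
D\br{x,m}^-_{s,j}&=(Wx\otimes h(m))_{s,j}+(x\otimes v(m))_{s+1,j}\\
&\qquad+(v(x)Zm)_{s,j}+(h(x)m)_{s+n,j-1},\\
D(x\otimes q)_{s,j}&=(v(x)q)_{s,j}+(h(x)q)_{s+n,j-1},\\
D(m)_{s,j}&=(h(m))_{s,j}+(v(m))_{s+1,j},
\end{aligned}
\end{equation}
and $D(q)_{s,j}=0$. Thus $D$ maps $E$ to $F\oplus J$, and maps $F\oplus J$ to $B$.
The \emph{degree} of an element in position $(s,j)$ is
\begin{equation}\label{eq:degree}
A+\ell\,(s-\tau+nj),
\end{equation}
where $A$ is the Alexander grading of its factor in $M$ or $N$. Let $\bX^a$ be the
direct product, over all $(s,j)$, of the degree $a$ parts of
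$E_{s,j}\oplus F_{s,j}\oplus J_{s,j}\oplus B_{s,j}$. Its differential $\d$ is the sum
of $D$ and the internal differentials. Put $\bX=\bigoplus_a\bX^a$.

\begin{thm}[Manolescu--Ozsv\'ath \cite{MO}, Zemke \cite{Zem21,Zem23}]
\label{thm:surgery}
For every $P$, $K$ and $n$ there is an isomorphism
$H_*(\bX)\cong H_*\big(\cCFK(P(K,n))/W\big)$. It takes the action of $V$ to that of
$Z$, and degree $a$ to Alexander grading $a+\frac{\ell(\ell-1)}2n+\ell\tau$.
\end{thm}

In particular, the number $f$ of Theorem~\ref{thm:main} is the degree of the
generator of $H_*(\bX)/\mathrm{torsion}\cong\bF[V]$.

\begin{rem}
We explain how this statement matches the literature. The knot $P(K,n)$ is the image
of $P$ under $(n,0)$-surgery on the first two components of $K\#H_-\#L_P$, where
$H_-$ is the negative Hopf link. The cited formulas give
\[
\cCFK(P(K,n))\simeq \mathcal X_n(K)^{\cK}\boxtimes{}_{\cK}\mathcal H_-^{\cK}
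\boxtimes{}_{\cK}\mathcal X(L_P)^{\bF[W_2,Z_2]}
\]
for every pattern; see \cite[Equation~(1.1)]{CZZ24}. The complex $\bX$ is the right
side with $W_2=0$. The first factor is $(C,v,h)$. The last factor, before any
simplification, is $(M,N,v,h)$ and has no higher actions. The middle factor is the
minimal model of the Hopf link bimodule from \cite{Zem21}, as used in
\cite[Sections~7 and~9]{CZZ24}. It supplies the two generators $\pm$, the relations
$\sim$, and the coefficients $W$ and $Z$ in \eqref{eq:D}.

On $E_{s,j}$, the first two Alexander gradings of $K\#H_-\#L_P$ are $A_K=s+\frac12$
and $A_\mu=j+\frac{\ell-1}2$. The Alexander grading of the satellite is
$A_2+\ell A_K+n\ell A_\mu$ by \cite[Section~10]{Zem23} (see also
\cite[Section~9.5]{CZZ24}), which gives \eqref{eq:degree}. We omit the completion at
$U$, since $U$ acts nilpotently on the homology of each factor of $\bX^a$.
\end{rem}

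The definition of $\bX$ makes sense for any quadruple $(M,N,v,h)$ with the algebraic
structure described above, and we may change the model as follows.

\begin{lem}\label{lem:model}
Suppose that $M\to M'$ and $N\to N'$ are graded quasi-isomorphisms, linear over
$R[V]$ and $\bF[U,V]$ respectively, which commute with $v$ and $h$. Then they induce
a quasi-isomorphism $\bX\to\bX'$.
\end{lem}

\begin{proof}
Filter $\bX$ by the three levels $E$, $F\oplus J$ and $B$. It suffices to treat each
$E_{s,j}$ and $F_{s,j}$ with its internal differential. If $C$ were free of rank one,
generated in Alexander grading $u$, then $F_{s,j}$ would be $N$, and $E_{s,j}$ would
be $M_j$ for $s\ge u$ and $M_{j-1}$ for $s<u$. So it is enough to find a homogeneous
basis of $C$ in which $\d$ is strictly triangular.

Let $W\Phi+Z\Psi$ be the linear part of $\d$. It preserves the grading $\grw+\grz$ of
basis elements, and all other terms of $\d$ raise this grading. The relation $\d^2=0$
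gives $\Phi^2=\Psi^2=\Phi\Psi+\Psi\Phi=0$. Hence $\Phi$ and $\Psi$ can be made
strictly triangular simultaneously.
\end{proof}

\section{A truncated model for L-space satellite operators}\label{sec:pattern}

The L-space hypothesis enters the proof only through the next proposition.

\begin{prop}\label{prop:pattern}
Let $P$ be an L-space satellite operator. In Theorem~\ref{thm:surgery} we may replace
$(M,N,v,h)$ by a quadruple with the following properties.
\begin{enumerate}
\item The differential and $U$ vanish on $N$. The part of $N$ with $A\ge g-1$ is
$\bF[V]\cdot p$, where $A(p)=g$. The functional $\theta\colon N\to\bF$ which is $1$
on each $V^ip$, and zero in gradings $A<g$, satisfies $\theta V=\theta$.
\item Write $\hv=\theta v$ and $\hh=\theta h$ on $M$. Then $\hv=0$ on $M_j$ for
$j<0$, $\hh=0$ on $M_j$ for $j>0$, and $\hv=\hh$ on $M_0$. On $M_j$, both vanish in
gradings $A<r_j$.
\item There are cycles $m_j\in M_j$ with $A(m_j)=r_j$, such that $\hv(m_j)=1$ for
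$j\ge0$ and $\hh(m_j)=1$ for $j\le0$.
\end{enumerate}
\end{prop}

\begin{proof}
Adding a free basepoint replaces a Floer complex by the mapping cone of $U+W_2Z_2$
\cite[Section~6]{OS08}. Since $W_2=0$, this gives a quasi-isomorphism from $N$ to
$\cCFK(P)/W_2$, with $U$ acting by zero on the target. The target is a free complex
over the principal ideal domain $\bF[V]$, so it maps quasi-isomorphically to its
homology $\cHFK(P)/W_2$. By Lemma~\ref{lem:model}, we may take $N$ to be this
homology. By (H3), it vanishes in grading $A=g-1$, its part with $A\ge g$ is a copy
of $\bF[V]$ with $\grw=0$, and its part with $A<g$ has $\grw<0$. As $V$ preserves
$\grw$, this proves (1). It also shows that $\theta$ is supported in $\grw=0$.

By (H1), $H_*(M)=\cHFL(L_P)/W_2$. Put $d_j=\min\{0,2j\}$. By (H2), the part of
$\cHFL(L_P)$ with $A_1=\ell/2+j$ is supported in $\grw\le d_j$, and in $\grw=d_j$ it
is a copy of $\bF[V]$ generated at $A=r_j$. Since $W_2$ lowers $\grw$, the same is
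true of $H_*(M_j)$. Let $m_j$ be a homogeneous cycle representing the generator.

For $j\ge0$ we have $d_{j+1}=d_j$, so $Z$ injects the top graded part of $H_*(M_j)$
into that of $H_*(M_{j+1})$. Hence $m_j$ is non-zero in the direct limit, which is
$H_*(M/(Z-1))$. Thus $v(m_j)$ is a non-zero homogeneous element with $\grw=0$, and so
$\hv(m_j)=1$. For $j\le0$ we have $d_{j-1}=d_j-2$, and the same argument with $W$
gives $\hh(m_j)=1$. This proves (3).

Finally, replace each $M_j$ by the subcomplex spanned by all elements with $\grw<d_j$
and the cycles with $\grw=d_j$. The inclusion is a quasi-isomorphism. The result is
an $R[V]$-submodule, because $d_{j+1}\ge d_j$ and $d_{j-1}\ge d_j-2$. So
Lemma~\ref{lem:model} applies. By \eqref{eq:shifts}, on $M_j$ the functional $\hv$ is
supported in $\grw=0$, and $\hh$ is supported in $\grw=2j$. On the new $M_j$, it
follows that $\hv=0$ if $j<0$ and that $\hh=0$ if $j>0$. Moreover, both are supported
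on cycles with $\grw=d_j$, and both vanish on boundaries. They are therefore
determined by their values on the classes $V^im_j$, and the rest of (2) follows from
(3).
\end{proof}

We use this model from now on. We have $\hv(Zm_0)=\hh(Wm_0)=1$, so
$r_0\ge r_{\pm1}$ by (2). Also $\hv(m_1)=\hh(m_{-1})=1$, while $\theta$ vanishes in
gradings $A<g$. Therefore
\begin{equation}\label{eq:ineq}
r_0\ge r_1\ge g+\ell,\qquad r_0\ge r_{-1}\ge g.
\end{equation}

\section{Computation of $\tau(P(K,n))$}\label{sec:tau}

By a \emph{cochain} we mean a linear map $\varphi\colon\bX\to\bF$ with
$\varphi V=\varphi$. We write $\delta\varphi=\varphi\d$, and we write
$|\varphi|\ge a$ if $\varphi$ vanishes in all degrees less than $a$.

\begin{lem}\label{lem:pair}
Suppose that $\zs$ is a homogeneous cycle, $\varphi$ is a cocycle with
$|\varphi|\ge a$, and $\varphi(\zs)=1$. Then $a\le f\le\deg\zs$.
\end{lem}

\begin{proof}
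Since $\varphi V=\varphi$, the cocycle $\varphi$ vanishes on torsion classes. So
$\zs$ is not torsion, and $\varphi$ is non-zero on the generator of
$H_*(\bX)/\mathrm{torsion}$, which has degree $f$.
\end{proof}

\subsection{Cycles}

We suppress powers of $V$. A sum \emph{of degree $a$} is formed by multiplying each
term by the power of $V$ which brings it to degree $a$, and equations are read in the
same way. Recall that $k=n-2\tau$. Define
\[
\bs_i=(p)_{\tau+i,0}\in B_{\tau+i,0},\qquad \es_i=(m_0)_{\tau+i,0}\in J_{\tau+i,0}.
\]
Then $\deg\es_i=r_0+\ell i$ and $\d\es_i=\bs_i+\bs_{i+1}$.

\begin{lem}\label{lem:chains}
There are chains $\xs_i$ for $i\ge0$ and $\ys_i$ for $i\le k$, with $\d\xs_i=\bs_i$
and $\d\ys_i=\bs_i$. They have degree $g+\ell i$, except that if $\veps\ne1$, then
\[
\deg\xs_0=\max\{r_{-1},\,g+\ell-1\},\qquad \deg\ys_k=r_1+\ell(k-1).
\]
\end{lem}

\begin{proof}
Apart from the two exceptions, set
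\begin{equation}\label{eq:xy}
\xs_i=(Z^i\xi\otimes p)_{\tau+i,0},\qquad \ys_i=(W^{k-i}\eta\otimes p)_{\tau+i-n,1}.
\end{equation}
If $i>0$ or $\veps=1$, then Lemma~\ref{lem:companion} shows that $Z^i\xi$ is a cycle
modulo $U$ on which $\hv=1$ and $\hh=0$. As $Up=0$, we get $\d\xs_i=\bs_i$. In the
same way, $\d\ys_i=\bs_i$ if $i<k$ or $\veps=1$.

Now let $\veps\neq1$. We have
\begin{align*}
\d(\xi\otimes p)_{\tau,0}&=\bs_0+(W\xi'\otimes p)_{\tau,0}+\hh(\xi)\,(p)_{\tau+n,-1},\\
\d(\eta\otimes p)_{-\tau,1}&=\bs_k+(Z\eta'\otimes p)_{-\tau,1}+\hv(\eta)\,(p)_{-\tau,1}.
\end{align*}
Define the following sums, in the degrees given in the statement:
\begin{align*}
\xs_0&=(\xi\otimes p)_{\tau,0}+\br{\xi',m_{-1}}^-_{\tau,0}+\hh(\xi)\,(m_{-1})_{\tau+n,-1},\\
\ys_k&=(\eta\otimes p)_{-\tau,1}+\br{\eta',m_1}^+_{-\tau-1,1}+\hv(\eta)\,(m_1)_{-\tau-1,1}.
\end{align*}
By \eqref{eq:ineq}, no term has larger degree. By Proposition~\ref{prop:pattern}(1),
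an element of $N$ in a given grading $A\ge g-1$ is determined by its image under
$\theta$. The multiple of $m_{-1}$ which occurs here has $A\ge g+\ell-1$, so for this
multiple $h(m_{-1})=p$ and $v(m_{-1})=0$. Since $r_1\ge g+\ell$, we likewise have
$v(m_1)=p$ and $h(m_1)=0$. Finally, $\d$, $v$ and $h$ all vanish on $\xi'$ and
$\eta'$. By \eqref{eq:D}, the boundaries of the added terms are therefore exactly the
unwanted terms above.
\end{proof}

For $i\ge0$ and $i'\le\min\{i,k\}$ we obtain a cycle
\[
\zs_{i,i'}=\xs_i+\ys_{i'}+\sum_{i'\le u<i}\es_u,
\]
whose degree is the largest of the degrees of its terms.

When $\veps=0$ and $n\ge0$ we need one more cycle. In this case $\tau=0$, and $\xi$
is a cycle modulo $U$ with $\hv(\xi)=\hh(\xi)=1$. By \eqref{eq:D},
\[
\zs_*=\begin{cases}
(Z^n\xi\otimes p)_{n,-1}+(\xi\otimes p)_{0,0}+(W^n\xi\otimes p)_{-n,1}&\text{if }n>0,\\
\sum_{j\in\Z}(\xi\otimes p)_{0,j}&\text{if }n=0
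\end{cases}
\]
is a cycle of degree $g$. The infinite sum is allowed because $\bX^g$ is a direct
product.

\subsection{Cocycles}

Define cochains $\beta_i$ on $J_{\tau+i,0}$ and $\pi_i$ on $F_{\tau+i,0}$, extended by
zero, by
\[
\beta_i(m)=\hv(m)=\hh(m),\qquad \pi_i(x\otimes q)=\hv(x)\theta(q).
\]
Proposition~\ref{prop:pattern} gives $|\beta_i|\ge r_0+\ell i$ and
$|\pi_i|\ge g+\ell i$. Define also
\begin{align*}
\alpha_i\br{x,m}^+&=\hv(x)\hv(m),&\alpha_i\br{x,m}^-&=0&&\text{on }E_{\tau+i,0},\\
\alpha'_i\br{x,m}^+&=0,&\alpha'_i\br{x,m}^-&=\hh(x)\hh(m)&&\text{on }E_{\tau+i-n,1}.
\end{align*}
Recall that $\hv W=\hh Z=0$, that $\hv=\hh$ on $M_0$, and that $\hv=0$ on $M_{-1}$.
Substituting these into \eqref{eq:D} gives
\begin{equation}\label{eq:delta}
\delta\beta_i=\alpha_i+\alpha_i',\qquad \delta\pi_i=\alpha_i+\alpha_{i-1}.
\end{equation}
In the non-zero formulas for $\alpha_i$ and $\alpha_i'$, the element $x$ lies in
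$C_{\tau+i}$ and $C_{-\tau+i-k+1}$ respectively. So \eqref{eq:vanish} gives
\begin{equation}\label{eq:alpha}
\alpha_i=0\ \text{ for }i<0,\qquad\quad \alpha_i'=0\ \text{ for }i\ge k.
\end{equation}

\begin{lem}\label{lem:omega}\leavevmode
\begin{enumerate}
\item If $\veps=-1$, or if $\veps=0$ and $n<0$, there is a cochain $\omega$ with
$\delta\omega=\alpha_0$ and $|\omega|\ge r_{-1}$. It is supported on
$E_{\tau,0}\oplus J_{\tau+n,-1}$.
\item If $\veps=-1$, there is a cochain $\omega'$ with $\delta\omega'=\alpha'_{k-1}$
and $|\omega'|\ge r_1+\ell(k-1)$. It is supported on $E_{-\tau-1,1}$.
\end{enumerate}
\end{lem}

\begin{proof}
On $E_{\tau,0}$, let $\omega$ be the component of $D$ in $F_{\tau,0}$, followed by
$\psi\otimes\theta$. That is,
\[
\omega\br{x,m}^+=\psi(x)\hh(m),\qquad \omega\br{x,m}^-=\psi(Wx)\hh(m).
\]
Since $\psi\d=\hv+c\hh$, this has coboundary $\alpha_0+c\kappa$, where
$\kappa\br{x,m}^\pm=\hh(x)\hh(m)$ on $E_{\tau,0}$. On $J_{\tau+n,-1}$, let
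$\omega=c\hh$. The coboundary of this second part is $c\kappa$ on $E_{\tau,0}$. On
$E_{\tau+n,-1}$ it is given by
\[
\br{x,m}^+\mapsto c\,\hv(x)\hh(m),\qquad \br{x,m}^-\mapsto c\,\hv(x)\hh(Zm)=0.
\]
The first expression vanishes too: if $c=1$ then $n<0$, and $\hv=0$ on $C_{\tau+n}$
by \eqref{eq:vanish}. Hence $\delta\omega=\alpha_0$.

Similarly, let $\omega'$ be the component of $D$ from $E_{-\tau-1,1}$ to
$F_{-\tau,1}$, followed by $\psi'\otimes\theta$:
\[
\omega'\br{x,m}^+=\psi'(Zx)\hv(m),\qquad \omega'\br{x,m}^-=\psi'(x)\hv(m).
\]
Since $\psi'\d=\hh$, we get $\delta\omega'=\alpha'_{k-1}$. The bounds on $|\omega|$
and $|\omega'|$ follow from Proposition~\ref{prop:pattern}(2), \eqref{eq:degree} and
$r_0\ge r_{\pm1}$.
\end{proof}

\begin{prop}\label{prop:bounds}
We have $f\le\deg\zs_{i,i'}$ and $f\le\deg\zs_*$ whenever these cycles are defined.
Furthermore, under the hypothesis in any row of the following table, $f$ is at least
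the bound in that row.
\[
\renewcommand{\arraystretch}{1.2}
\begin{array}{c|l|l|l}
&\text{hypothesis}&\text{cocycle}&\text{bound}\\ \hline
\mathrm{(a)}&k<0&\beta_{-1}&r_0-\ell\\
\mathrm{(b)}&k\ge0&\pi_0+\dots+\pi_k+\beta_k&g\\
\mathrm{(c)}&\veps=-1,\ k\le0,\ \text{or }\veps=0,\ k<0&\omega+\beta_0&r_{-1}\\
\mathrm{(d)}&\veps=-1,\ k=0&\omega'+\beta_{-1}&r_1-\ell\\
\mathrm{(e)}&\veps=-1,\ k=1&\omega+\beta_0+\omega'&\min\{r_{-1},r_1\}\\
\mathrm{(f)}&\veps=-1,\ k\ge2&\omega+\pi_1+\dots+\pi_k+\beta_k&\min\{r_{-1},g+\ell\}
\end{array}
\]
\end{prop}

\begin{proof}
For large $u$, the cochain $\pi_0+\dots+\pi_u+\beta_u$ is a cocycle by
\eqref{eq:delta} and \eqref{eq:alpha}. It takes the value $1$ on $\zs_{i,i'}$, since
only the term $(Z^i\xi\otimes p)_{\tau+i,0}$ contributes. It takes the value $1$ on
$\zs_*$ for the same reason. Lemma~\ref{lem:pair} gives the upper bounds.

Each cochain $\varphi$ in the table is a cocycle by \eqref{eq:delta},
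\eqref{eq:alpha} and Lemma~\ref{lem:omega}. The bounds on its terms, together with
\eqref{eq:ineq} and $\ell\ge0$, show that $|\varphi|$ is at least the listed bound.
Now take $i'<\min\{0,k\}$ and evaluate $\varphi$ on
\[
\zs_{1,i'}=\xs_1+\ys_{i'}+\es_{i'}+\dots+\es_0,
\]
where $\xs_1$ and $\ys_{i'}$ are given by \eqref{eq:xy}. The cochains $\beta_{-1}$,
$\beta_0$ and $\pi_1$ take the value $1$ on this cycle, and all other terms in the
table vanish on it. Each $\varphi$ contains exactly one of these three terms. So
$\varphi(\zs_{1,i'})=1$, and Lemma~\ref{lem:pair} gives the lower bounds.
\end{proof}

\subsection{Proof of the formula}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
In each case we name cycles whose least degree equals a lower bound from
Proposition~\ref{prop:bounds}. The degrees are read off from Lemma~\ref{lem:chains}
and \eqref{eq:ineq}. If $k<0$, then the largest degree among
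$\ys_k,\es_k,\dots,\es_{-1}$ is $\deg\es_{-1}=r_0-\ell$, so
\[
\deg\zs_{0,k}=\max\{\deg\xs_0,\,r_0-\ell\}.
\]
If $\veps=1$ then $\deg\xs_0=g$. If $\veps\ne1$ and \eqref{eq:extra} holds, then
$\deg\xs_0=r_{-1}$.

\smallskip
\noindent\emph{The case $\veps=1$.} For $k<0$, the cycle $\zs_{0,k}$ has degree
$r_0-\ell$, which matches (a). For $k\ge0$, the cycle $\zs_{0,0}$ has degree $g$,
which matches (b).

\smallskip
\noindent\emph{The case $\veps=0$.} Here $k=n$. For $n\ge0$, the cycle $\zs_*$ has
degree $g$, which matches (b). For $n<0$, the cycle $\zs_{0,k}$ has degree
$\max\{r_{-1},r_0-\ell\}$, which matches (c) and (a).

\smallskip
\noindent\emph{The case $\veps=-1$.} For $k<0$, we again use $\zs_{0,k}$ with (c) and
(a). For $k=0$, the cycle $\zs_{0,0}$ has degree $\max\{r_{-1},r_1-\ell\}$, which
matches (c) and (d). For $k\ge1$, the cycle $\zs_{0,0}$ has degree $r_{-1}$, while
$\zs_{1,1}$ has degree $r_1$ if $k=1$ and degree $g+\ell$ if $k\ge2$. The smaller of
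the two degrees matches (e) if $k=1$, and (f) if $k\geq 2$.
\end{proof}

\begin{rem}
Condition \eqref{eq:extra} was used only to evaluate $\deg\xs_0$. If it fails, the
expressions in Theorem~\ref{thm:main} remain lower bounds for $f$, and they become
upper bounds when $r_{-1}$ is replaced by $g+\ell-1$.
\end{rem}

\end{document}
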